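# Anan'in's theorem on equidistant curves: a short proof, with seven points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anan'in determined the bisectors that contain an infinite subset of the curve equidistant from four points of the complex hyperbolic plane. We prove his theorem using one 3×3 determinant and Bézout's theorem. The key observation is that, in suitable coordinates, the cubic that parametrizes the bisectors also contains the equidistant curve. The proof shows that seven points suffice in place of infinitely many. An example shows that six do not.

## 1. Introduction

Let $V$ be a 3-dimensional complex vector space with a Hermitian form $\langle\,,\rangle$ of signature $++-$, linear in the first argument. The negative points of $\mathbb PV$ form the complex hyperbolic plane $\mathbb B$. For a self-adjoint traceless operator $h$ of rank 2, the set
$$B_h=\{[v]\in\mathbb PV:\langle hv,v\rangle=0\}$$
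is called a *bisector*, provided it is not a single point. Its *focus* is $\mathbb P\ker h$.

Let $p_1,\dots,p_4\in V$ be vectors, any three of which are linearly independent. Put
$$w_i=\langle-,p_i\rangle p_i,\qquad W=\Big\{\sum_{i=1}^4r_iw_i:\ r_i\in\mathbb R,\ \sum_{i=1}^4 r_i=0\Big\}.$$
The *base* and the *cubic* of $W$ are
$$B_W=\{[v]\in\mathbb PV:\ |\langle v,p_1\rangle|=\dots=|\langle v,p_4\rangle|\},$$
$$E_W=\{[h]\in\mathbb P_{\mathbb R}W:\ \det h=0\}.$$
Thus $B_W$ is the common zero set of the forms $\langle hv,v\rangle$, $h\in W$.

Following [A, 1.2.8], $W$ is an *equitant elliptic family of bisectors* if the four numbers $\langle p_i,p_i\rangle$ are equal and $B_W$ meets $\mathbb B$. When these numbers are negative, $B_W\cap\mathbb B$ is the locus equidistant from the four points $[p_i]$. The main theorem of [A] is the following.

**Theorem A** (Anan'in [A, Theorem 1.2.11]). *Let $W$ be an equitant elliptic family with irreducible $E_W$, and let $B\subset B_W$ be infinite. Then*
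$$W=\{h\in\operatorname{End}V:\ h^*=h,\ \langle hb,b\rangle=0\text{ for all }[b]\in B\}.\tag{$*$}$$

It is an analogue of Giraud's theorem that a nonempty locus equidistant from three points, not on a common complex line, lies in exactly three bisectors [G, Theorem 8.3.3]. We prove a stronger statement.

**Theorem 1.** *Let $p_1,\dots,p_4$ be vectors, any three of which are linearly independent, and suppose that $E_W$ is irreducible. Then $(*)$ holds for every $B\subset B_W$ with at least seven points.*

We use the hypothesis in the form that the cubic form $\det|_W$ is irreducible over $\mathbb C$. This follows from irreducibility over $\mathbb R$. Indeed, if a real cubic form has a linear factor $\ell$ that is not proportional to a real form, then it is divisible by $\ell\bar\ell$, with a real linear quotient. It also follows from irreducibility of $E_W$ as a real algebraic set: a real linear factor would split off a line, whereas $E_W$ contains the three noncollinear points $[w_i-w_4]$.

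### Previous work

The only earlier proof of Theorem A that I know is the original one [A, §5]. It has three stages.

1. The cubics $E_W$ are classified into five cases (Lemmas 5.1, 5.3 and 5.4 of [A]). This uses the theory of spines and slices of bisectors developed earlier in that paper.
2. A half-angle substitution turns $B_W$ into a curve of bidegree $(2,2)$. Its possible factorizations are examined case by case and compared with the classification (Proposition 1.2.10).
3. A general Hermitian form is expanded in the half-angle variables, and two linear systems are solved.

Several ingredients used below are known. The coordinates $\langle v,p_i\rangle$ appear in [A]. Describing triple intersections of bisectors by unit complex numbers is standard; see [DF, §2.3]. In these coordinates $B_W$ is the configuration space of a planar four-bar linkage. The idea of placing that space on a plane cubic, by writing $\bar x=1/x$, goes back to Darboux [D]. See [I] for a modern treatment of this space and its degenerations.

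### What is new

We observe that Darboux's cubic for $B_W$ and the determinant defining $E_W$ are **the same polynomial**. The irreducibility needed in the proof is therefore exactly the hypothesis of the theorem. Stages 1 and 2 disappear, and stage 3 reduces to reading off coefficients. The proof has no case distinctions and uses no result about bisectors or linkages. The bound of seven points and its sharpness are also new, as far as I know.

Beyond linear algebra, the proof of Theorem 1 uses only the following case of Bézout's theorem [F, §5.3].

> Two complex plane cubics without a common component have at most nine common points. Hence, if $F$ is an irreducible ternary cubic form, every cubic form that vanishes at ten points of the projective curve $F=0$ is a constant multiple of $F$.

Section 2 contains the whole proof. Section 3 deduces the geometric form of the result announced in the abstract of [A]. Section 4 shows that seven is optimal.

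## 2. Proof of Theorem 1

In this section, all sums run over $\{1,2,3\}$.

**Coordinates.** Write $p_4=\sum a_ip_i$; all $a_i$ are nonzero. Multiplying $p_i$ by a unit complex number does not change $w_i$, so we may assume that $a_1,a_2,a_3>0$. Let $a$ be the column vector with these entries.

Use the coordinates $x_i=\langle v,p_i\rangle$, $i=1,2,3$, on $V$. Then $\langle v,p_4\rangle=\sum a_ix_i$. Every operator $h$ is given by a unique matrix $H$ through
$$hv=\sum_{i,j}H_{ij}\,x_i\,p_j,\qquad\text{so that}\qquad\langle hv,v\rangle=\sum_{i,j}H_{ij}\,x_i\bar x_j .$$
The operator $h$ is self-adjoint exactly when $H$ is Hermitian, and $\det h$ is a fixed nonzero multiple of $\det H$. The operators $w_1,w_2,w_3$ correspond to the diagonal matrix units, and $w_4$ corresponds to $aa^{\mathsf T}$. So $W$ corresponds to the set of matrices
$$D-(\operatorname{tr}D)\,aa^{\mathsf T},\qquad D\text{ real and diagonal}.\tag{1}$$

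**The determinant.** Take linear coordinates $t_1,t_2,t_3$ on $W$ by putting $D=\operatorname{diag}(a_1t_1,a_2t_2,a_3t_3)$. The identity $\det(D-c\,aa^{\mathsf T})=\det D\cdot(1-c\,a^{\mathsf T}D^{-1}a)$ shows that the determinant of (1) is $a_1a_2a_3F(t)$, where
$$F(t)=t_1t_2t_3\Big(1-\sum_{i,j}a_ia_j\frac{t_i}{t_j}\Big).\tag{2}$$
By hypothesis, the cubic form $F$ is irreducible.

**Ten common zeros.** The inclusion $\subset$ in $(*)$ is clear. Conversely, let $h$ be self-adjoint, with $\langle hb,b\rangle=0$ for all $[b]\in B$. Consider the cubic form
$$G(t)=t_1t_2t_3\sum_{i,j}H_{ij}\frac{t_i}{t_j}.$$
Each point of $B$ has a representative $b$ whose coordinates satisfy $|x_1|=|x_2|=|x_3|=|\sum a_ix_i|=1$. Since $1/x_j=\bar x_j$, we get
$$F(x)=x_1x_2x_3\Big(1-\Big|\sum a_ix_i\Big|^2\Big)=0,\qquad G(x)=x_1x_2x_3\,\langle hb,b\rangle=0 .$$
Neither $F$ nor $G$ contains a monomial $t_i^3$. So both also vanish at $[1:0:0]$, $[0:1:0]$ and $[0:0:1]$, which are not in $B$. This gives at least $7+3=10$ common zeros. By Bézout's theorem, $G=cF$ for some $c\in\mathbb C$.

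**Conclusion.** The six ratios $t_i/t_j$ with $i\ne j$ and the constant $1$ are linearly independent. Comparing coefficients in $G=cF$ therefore gives
$$H_{ij}=-c\,a_ia_j\quad(i\ne j),\qquad \operatorname{tr}H=c-c\sum a_i^2 .$$
In other words, $D=H+c\,aa^{\mathsf T}$ is diagonal and has trace $c$. Since $H$ is Hermitian and $H_{12}=H_{21}=-c\,a_1a_2$, the number $c$ is real, and hence so is $D$. Thus $H$ has the form (1), and $h\in W$. ∎

Theorem A is a special case.

## 3. The elliptic curve of bisectors and its foci

The abstract of [A] states the result geometrically. For four generic points, the equidistant curve is smooth, the bisectors containing it form a real elliptic curve, and their foci form an isomorphic curve. These facts also follow quickly from (2).

Put $a_4=-1$, $t_4=a_1t_1+a_2t_2+a_3t_3$ and $x_4=a_1x_1+a_2x_2+a_3x_3$. Up to a factor, the only linear relation among the four forms $t_i$ is $\sum_{i=1}^4a_it_i=0$. Formula (2) takes Darboux's symmetric form
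$$F=-t_1t_2t_3t_4\sum_{i=1}^4\frac{a_i}{t_i}.\tag{3}$$
Let $C\subset\mathbb P^2_{\mathbb C}$ be the curve $F=0$. The coordinates $t$ identify $E_W$ with the set of real points of $C$. The coordinates $x$ identify $\mathbb PV$ with $\mathbb P^2_{\mathbb C}$.

**Proposition 2.** *Suppose that $a_1\pm a_2\pm a_3\pm1\ne0$ for all choices of signs. Then:*

1. *$C$ is smooth, and hence irreducible.*
2. *The map $E_W\to\mathbb PV$, $[h]\mapsto\mathbb P\ker h$, is the restriction of an algebraic involution $f:C\to C$.*
3. *$B_W$ is the fixed set of the antiholomorphic involution $x\mapsto f(\bar x)$ of $C$. In particular, it is a disjoint union of smooth circles, possibly empty.*

*Proof.* 1. Let $t\in C$. If some $t_i$ vanishes, then (3), read as a polynomial, forces a second form $t_j$ to vanish. The other two, $t_k$ and $t_l$, are nonzero, because any three of the four forms are coordinates. At such a point,
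$$dF=-t_kt_l\,(a_i\,dt_j+a_j\,dt_i)\neq0 .$$
If no $t_i$ vanishes, then
$$dF=t_1t_2t_3t_4\sum_{i=1}^4a_it_i^{-2}\,dt_i .$$
By the uniqueness of the linear relation, this is zero only if $t_1^2=\dots=t_4^2$. In that case $\sum_{i=1}^4 a_it_i=0$ contradicts the hypothesis.

2. For $t\in\mathbb C^3$, let $h_t=\sum_{i=1}^3a_it_i(w_i-w_4)$. Its matrix is given by the expression in (1). For $t\in C$ it has rank exactly 2, since $C$ is smooth and the differential of $\det$ vanishes at $3\times3$ matrices of rank at most 1. So $f(t)=\mathbb P\ker h_t$ defines a morphism $C\to\mathbb P^2_{\mathbb C}$.

We have $h_tv=\sum_{i=1}^3a_i(t_ix_i-t_4x_4)p_i$, and therefore
$$h_tv=0\iff t_1x_1=t_2x_2=t_3x_3=t_4x_4 .\tag{4}$$
This condition is symmetric in $t$ and $x$. Hence $x=f(t)$ implies that $x\in C$ and $f(x)=t$.

3. A point $x$ lies in $B_W$ exactly when the equalities in (4) hold with $t=\bar x$, that is, when $\bar x\in C$ and $f(\bar x)=x$. The $a_i$ are real, so conjugation preserves $C$ and commutes with $f$. Thus $x\mapsto f(\bar x)$ is an antiholomorphic involution of a compact Riemann surface. The fixed set of such an involution is a disjoint union of smooth circles. ∎

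Suppose in addition that $W$ is equitant. Then $B_W\cap\mathbb B$ is a nonempty smooth curve, and in particular it is infinite. The elements of $W$ are traceless, because $\operatorname{tr}w_i=\langle p_i,p_i\rangle$. So every $[h]\in E_W$ defines a bisector containing $B_W\cap\mathbb B$, and by Theorem 1 there are no others. These bisectors are therefore parametrized by the real elliptic curve $E_W$, and $f$ maps $E_W$ isomorphically onto the curve of their foci.

## 4. Six points are not enough

**Proposition 3.** *There exist an equitant family $W$, defined by four points of $\mathbb B$ and with smooth cubic, and a bisector $B_h$ with $h\notin W$ that contains six points of $B_W$.*

*Proof.* Take $V=\mathbb C^3$ with $\langle u,v\rangle=u_1\bar v_1+u_2\bar v_2-2u_3\bar v_3$. With $\mathrm i=\sqrt{-1}$, let
$$p_1=(1,0,1),\quad p_2=(0,1,1),\quad p_3=(1,0,\mathrm i),\quad p_4=\frac{p_1+p_2+p_3}{\sqrt5}.$$
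Any three of these vectors are independent, and $\langle p_j,p_j\rangle=-1$ for all $j$. The negative vector $p=(0,0,\tfrac12)$ satisfies $|\langle p,p_j\rangle|=1$ for all $j$. So $W$ is equitant. Since $a_1=a_2=a_3=1/\sqrt5$, its cubic is smooth by Proposition 2.

As $|2\pm\mathrm i|=\sqrt5$, the base $B_W$ contains the six points with $x$-coordinates
$$[\pm\mathrm i:1:1],\qquad[1:\pm\mathrm i:1],\qquad[1:1:\pm\mathrm i].$$
Put $q_1=p_1-p_3$, $q_2=p_2-p_3$ and
$$h=\frac1{2\mathrm i}\big(\langle-,q_1\rangle q_2-\langle-,q_2\rangle q_1\big).$$
This operator is self-adjoint and has rank 2. It is traceless because $\langle q_1,q_2\rangle=-4$ is real. The form
$$\langle hv,v\rangle=\operatorname{Im}\big((x_1-x_3)\overline{(x_2-x_3)}\big)$$
vanishes whenever two of $x_1,x_2,x_3$ coincide, so $B_h$ is a bisector through all six points. Finally, $H_{12}=1/(2\mathrm i)$ is not real, so $h\notin W$ by (1). ∎

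As in Theorems A and 1, the points here are taken in $B_W\subset\mathbb PV$; they are not required to lie in $\mathbb B$.
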